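\documentclass[12pt]{amsart}

\usepackage{latexsym,amssymb,a4wide}

\def\sm{\smallsetminus}
\def\aA{{\mathcal A}}
\def\bB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\fF{{\mathcal F}}
\def\gG{{\mathcal G}}
\def\lL{{\mathcal L}}
\def\sS{{\mathcal S}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\AO{{\mathrm{AO}}}
\def\tr{{\mathrm{tr}}}
\def\TV{{\mathrm{TV}}}
\def\sign{{\mathrm{sign}}}
\def\mix{{\mathrm{mix}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lower bounds for hyperplane walks]{Sharp lower bounds for random
walks on hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}


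\begin{abstract}
A random walk on the chambers of a hyperplane arrangement has forgotten its
starting point once the product of the faces chosen is a chamber. This gives
the standard upper bound on its total variation mixing time. We prove that
the bound is correct up to a factor of two, for all arrangements, all
subarrangements and all face weights, and that the factor two is optimal.
For all walks on the Boolean arrangement, and for walks on reflection
arrangements with symmetric eigenvalues, we prove a stronger inequality which
covers the whole range of the distance. We also show that this stronger
inequality is false for general arrangements. Applications include edge
flipping on an arbitrary graph and walks on acyclic orientations.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The hyperplane walks of Bidigare, Hanlon and Rockmore \cite{BHR} include the
Tsetlin library, inverse riffle shuffles and many chains on the hypercube.
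Their distance to stationarity after $l$ steps, $d(l)$, is at most $P(T>l)$,
where $T$ is the first time that the product of the faces chosen is a chamber
\cite{BHR, BD}. The main theorem of Athanasiadis and Diaconis
\cite[Theorem 3.3]{AD} gives this bound for the chain induced on any
subarrangement. Lower bounds have been found one example at a time, since the
walks are rarely reversible and their stationary distributions are usually
intractable. We show that no information about the stationary distribution
is needed. For every walk on a central arrangement,
\begin{equation} \label{eq:intro}
  \frac{1}{2} \, P(T > 2l) \ \le \ d(l) \ \le \ P(T > l),
\end{equation}
and for an affine arrangement the same holds with $2l+1$ in place of $2l$. Two
examples show how this is used.

\begin{example} [Edge Flipping] \label{ex:flip}
The nodes of a graph with $n$ nodes and $m$ edges are colored red or blue. At
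each step a uniformly random edge is chosen and its two endpoints receive a
common random color \cite{CG}. For general graphs, the upper and lower bounds
on the mixing time given in \cite{DIO} differ by a factor of order $\log n$.
Suppose that the degrees $d_i$ are positive and let $l_*$ solve $\sum_i
e^{-l_* d_i/m} = 1$. We show that, up to an error of order $m/\min_i d_i$, the
mixing time lies between $l_*/2$ and $l_*$. This determines its order for every
graph. \qed
\end{example}

\begin{example} [Acyclic Orientations] \label{ex:acyclic}
Let $\gG$ be a graph with $m$ edges whose nodes are the cards of a deck. Apply
inverse $a$-shuffles and record only the relative order of the two cards on
each edge. This is a Markov chain on the acyclic orientations of $\gG$, which
mixes within $\log_a m + O(1)$ steps \cite{AD}. We show that $\frac{1}{2}
\log_a m - O(1)$ steps are necessary, whatever the graph. \qed
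\end{example}

The closest earlier work is by Nestoridi \cite{Ne}. She proved that for central
arrangements the \emph{separation} distance is at least $P(T>l)$, with equality
if the weights are invariant under a group acting transitively on chambers.
For reversible chains, separation at time $2l$ is at most $4d(l)$ \cite{AlD,
LP}, so her theorem gives a form of (\ref{eq:intro}) in the reversible case.
Without reversibility, large separation does not in general imply large total
variation distance. Our proof uses her observation about opposite chambers,
but averages over the target chamber instead of choosing the worst one.

Section \ref{sec:back} fixes notation and recalls the results we need. Section
\ref{sec:main} proves (\ref{eq:intro}) and shows that its constants are optimal
(Theorem \ref{thm:main} and Example \ref{ex:sharp}). The lower bound in
(\ref{eq:intro}) never exceeds $1/2$, so it is natural to ask for the inequality
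$P(T \le 2l) \ge (1-\bar{d}(l))^2$, where $\bar{d}(l)$ is the largest distance
between two copies of the chain. The rest of Section \ref{sec:main} settles this
question. The inequality holds for Boolean arrangements and for reflection
arrangements with symmetric eigenvalues (Theorem \ref{thm:refl}). In general it
fails, even if the square is replaced by an arbitrary positive function (Theorem
\ref{thm:counter}). Sections \ref{sec:appA} and \ref{sec:appB} treat the two
examples and related chains. Section \ref{sec:semi} shows that the main theorem
extends to oriented matroids but not to all left-regular bands.

\section{Background}
\label{sec:back}

\subsection{Hyperplane walks}

Let $\aA$ be a finite nonempty set of affine hyperplanes in a real vector space
$V$. We write $\fF_\aA$ for its faces, $\cC_\aA$ for its chambers, $\lL_\aA$ for
its intersection poset and $\mu$ for the M\"obius function of $\lL_\aA$. A face
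$F$ is identified with its sign vector $(F_H)_{H \in \aA} \in \{-,0,+\}^\aA$;
chambers are the faces with no zero entry. Sign vectors are multiplied by the
associative rule
$$ (FG)_H \ = \ \begin{cases} F_H, & \text{if $F_H \ne 0$} \\
   G_H, & \text{otherwise.} \end{cases} $$
If $F$ is a face and $C$ is a chamber, then $FC$ and $F(-C)$ are both chambers:
they are reached by moving a point of $F$ slightly towards, or slightly away
from, a point of $C$. The arrangement is \emph{central} if its hyperplanes have
a common point, which we take as the origin. In that case $-C$ is itself a
chamber, and we let $J$ be the permutation matrix of the map $C \mapsto -C$.

For any function $u: \fF_\aA \to \RR$, chambers $C, D$ and $W \in \lL_\aA$, set
$$ K_u(C,D) \ = \sum_{F: \, FC = D} u(F), \qquad
   \lambda_W(u) \ = \sum_{F \subseteq W} u(F). $$
Every row of $K_u$ sums to $\lambda_V(u)$. For a probability measure $w$, the
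matrix $K = K_w$ is the transition matrix of the \emph{hyperplane walk}, and
the numbers $\lambda_W = \lambda_W(w)$ are its eigenvalues \cite{BHR, BD}. We
assume that $w$ is \emph{separating}, meaning that $\lambda_H < 1$ for all $H
\in \aA$. There is then a unique stationary distribution $\pi$ \cite{BD}.
Writing $A_x$ for row $x$ of a matrix $A$, we set
$$ d(l) \ = \ \max_C \, \| K^l_C - \pi \|_\TV, \qquad
   \bar{d}(l) \ = \ \max_{C, C'} \, \| K^l_C - K^l_{C'} \|_\TV, $$
and $t_\mix(\varepsilon) = \min \{l: d(l) \le \varepsilon\}$. Recall that $1 -
\|P-Q\|_\TV = \sum_x \min \{P(x), Q(x)\}$.

Let $F_1, F_2,\dots$ be independent with law $w$ and let $T$ be the least $l$
for which $F_1 \cdots F_l$ is a chamber. Whether this product is a chamber does
not depend on the order of its factors. It follows that
\begin{equation} \label{eq:submult}
  P(T > l+l') \ \le \ P(T>l) \, P(T>l').
\end{equation}
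Driving two copies of the walk with the same faces gives \cite{BD}
\cite[Section 3]{AD}
\begin{equation} \label{eq:upper}
  d(l) \ \le \ \bar{d}(l) \ \le \ P(T>l) \ \le \ \sum_{H \in \aA} \lambda_H^l.
\end{equation}

We need two counting formulas. For a face $F$, the sum $\sum_{W \supseteq F}
\mu(V,W)$ equals 1 if $F$ is a chamber and 0 otherwise, by the definition of
$\mu$. By Zaslavsky's theorem, $\sum_{W \supseteq F} |\mu(V,W)|$ is the number of
chambers $C$ with $FC = C$ \cite[Section 3]{AD}. Since a product of faces lies
in $W$ exactly when every factor does, we get
\begin{equation} \label{eq:lawT}
  P(T \le l) \ = \sum_{W \in \lL_\aA} \mu(V,W) \, \lambda_W^l,
\end{equation}
as in \cite{BHR, BD}, and
\begin{equation} \label{eq:trace}
  \tr (K_{u_1} \cdots K_{u_j}) \ = \sum_{W \in \lL_\aA} |\mu(V,W)| \,
  \lambda_W(u_1) \cdots \lambda_W(u_j).
\end{equation}
Formula (\ref{eq:trace}) is the trace computation of \cite{AD}. It will be
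important that the $u_i$ may take negative values.

\subsection{Functions of a hyperplane walk}
\label{sec:functions}

Let $\bB \subseteq \aA$ be nonempty. Restricting sign vectors to $\bB$ turns the
walk on $\aA$ into a process on $\cC_\bB$. By \cite[Corollary 3.2]{AD}, this
\emph{induced chain} is the hyperplane walk on $\bB$ associated to the image of
$w$ under restriction. Its eigenvalues are the $\lambda_W$ for $W \in \lL_\bB$.
We add a subscript $\bB$ to quantities which refer to this chain. Thus $T_\bB$
is the least $l$ such that no $H \in \bB$ contains all of $F_1,\dots,F_l$. Here
one only needs $\lambda_H < 1$ for $H \in \bB$.

\section{Main results}
\label{sec:main}

We first prove the general lower bound, then the stronger inequality for
reflection arrangements, and finally show that the latter does not hold in
general.

\subsection{The general lower bound}

The following lemma is an averaged version of the classical argument which
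bounds separation for reversible chains \cite{AlD, LP}. Related comparisons of
mixing and minorization for general chains appear in \cite{ALW}.

\begin{lemma} \label{lem:trace}
Let $A$ and $B$ be stochastic matrices indexed by a finite set and let $\pi$ be
a probability distribution on this set. Then
$$ \tr(AB) \ \ge \ 1 - \sum_x \pi(x) \|A_x - \pi\|_\TV
   - \sum_y \pi(y) \|B_y - \pi\|_\TV. $$
\end{lemma}
\begin{proof}
Choose $a(x,y), b(y,x) \in [0,1]$ with
$$ \min \{A(x,y), \pi(y)\} = \pi(y) a(x,y), \qquad
   \min \{B(y,x), \pi(x)\} = \pi(x) b(y,x). $$
Since $ab \ge a+b-1$ for $a, b \in [0,1]$, we have
$$ \tr(AB) \ = \ \sum_{x,y} A(x,y) B(y,x) \ \ge \ \sum_{x,y} \pi(x) \pi(y)
   \big( a(x,y) + b(y,x) - 1 \big). $$
The result follows because $\sum_y \pi(y) a(x,y) = 1 - \|A_x - \pi\|_\TV$ and
$\sum_x \pi(x) b(y,x) = 1 - \|B_y - \pi\|_\TV$.
\end{proof}

Next we express the law of $T$ as a trace. The observation that only a chamber
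can carry $-C$ to $C$ is taken from \cite{Ne}.

\begin{lemma} \label{lem:opp}
Define a stochastic matrix $R$ on $\cC_\aA$ by $R(C,D) = \sum_{F: \, F(-C) = D}
w(F)$.
\begin{itemize}
\item[(i)] We have $\tr (R K^l) = P(T \le l+1)$ for all $l \ge 0$.
\item[(ii)] If $\aA$ is central, then $\tr (J K^l) = P(T \le l)$ for all $l \ge
0$. More generally,
\begin{equation} \label{eq:traceJ}
  \tr (J K_{u_1} \cdots K_{u_j}) \ = \sum_{W \in \lL_\aA} \mu(V,W) \,
  \lambda_W(u_1) \cdots \lambda_W(u_j)
\end{equation}
for all real valued functions $u_1,\dots,u_j$ on $\fF_\aA$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $G$ be a face and $C$ a chamber. If $G_H = 0$, then $G(-C)$ and $C$ differ
at $H$. Hence $G(-C) = C$ if and only if $G = C$. Therefore
$$ \tr(RK^l) \ = \ \sum_C P \big( F_{l+1} \cdots F_1 (-C) = C \big) \ = \
   P(F_{l+1} \cdots F_1 \in \cC_\aA), $$
which is (i). In the same way, the left-hand side of (\ref{eq:traceJ}) is the
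sum of $u_1(G_1) \cdots u_j(G_j)$ over all sequences of faces for which $G_j
\cdots G_1$ is a chamber. This gives the first statement of (ii). Writing the
indicator that a face $G$ is a chamber as $\sum_{W \supseteq G} \mu(V,W)$ gives
the second.
\end{proof}

We can now supply the converse to part (iv) of \cite[Theorem 3.3]{AD}.

\begin{theorem} \label{thm:main}
Let $\aA$ be a hyperplane arrangement, let $\bB \subseteq \aA$ be a nonempty
subarrangement and let $w$ be a probability measure on $\fF_\aA$ with
$\lambda_H < 1$ for all $H \in \bB$. Set $\kappa = 0$ if $\bB$ is central and
$\kappa = 1$ otherwise. The chain induced on $\cC_\bB$ has the following
properties.
\begin{itemize}
\item[(i)] For all $l, l' \ge 0$,
\begin{equation} \label{eq:main}
  P(T_\bB > l + l' + \kappa) \ \le \ d_\bB(l) + d_\bB(l').
\end{equation}
In particular,
$$ \frac{1}{2} \, P(T_\bB > 2l + \kappa) \ \le \ d_\bB(l) \ \le \ P(T_\bB > l). $$
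\item[(ii)] Let $\tau(\varepsilon) = \min \{l: P(T_\bB > l) \le \varepsilon\}$.
For $0 < \varepsilon < 1/2$, the mixing time of the induced chain satisfies
$$ \frac{\tau(2\varepsilon) - \kappa}{2} \ \le \ t_\mix(\varepsilon) \ \le \
   \tau(\varepsilon). $$
\item[(iii)] We have $\ \frac{1}{4} E(T_\bB) - \frac{\kappa}{2} \, \le \,
t_\mix(1/4) \, \le \, 4 E(T_\bB)$.
\end{itemize}
\end{theorem}
\begin{proof}
By Section \ref{sec:functions} we may assume that $\bB = \aA$. Let $Q = J$ if
$\aA$ is central and $Q = R$ otherwise, and apply Lemma \ref{lem:trace} to $A =
QK^l$ and $B = K^{l'}$. Each row of $A$ is a convex combination of rows of
$K^l$, so it lies within distance $d(l)$ of $\pi$. By Lemma \ref{lem:opp},
$$ P(T \le l + l' + \kappa) \ = \ \tr(AB) \ \ge \ 1 - d(l) - d(l'). $$
Together with (\ref{eq:upper}), this proves (i), and (ii) follows.

For (iii), let $s = 2t_\mix(1/4) + \kappa$. Then $P(T>s) \le 1/2$ by (i), so
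$P(T > js) \le 2^{-j}$ by (\ref{eq:submult}), and $E(T) \le 2s$. The upper bound
follows from (\ref{eq:upper}) and Markov's inequality.
\end{proof}

By (\ref{eq:lawT}), the law of $T$ depends only on the eigenvalues $\lambda_W$.
Thus if two walks on the same arrangement have the same $\lambda_W$ for every
$W$, their distances $d$ and $d'$ satisfy $d'(2l + \kappa) \le 2d(l)$, however
different their stationary distributions may be. The next example shows that
this cannot be improved.

\begin{example} \label{ex:sharp}
Let $\aA$ be the Boolean arrangement of coordinate hyperplanes in $\RR^n$, whose
faces are all the elements of $\{-,0,+\}^n$. Choose the coordinates of a face
independently, each equal to 0 with probability $p$. Then $P(T \le l) =
(1-p^l)^n$.

(a) If all nonzero coordinates are $+$, then $\pi$ is a point mass and $d(l) =
P(T>l)$ for every $l$. So the upper bound is attained.

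(b) If the nonzero coordinates are fair signs, then $\pi$ is uniform and the
Cauchy--Schwarz inequality gives $4d(l)^2 \le (1+p^{2l})^n - 1$. Fix $l \ge 1$,
take $p = n^{-2/(4l-1)}$ and let $n \to \infty$. Then $np^{2l} \to 0$ and
$np^{2l-1} \to \infty$, so $d(l) \to 0$ while $P(T > 2l-1) \to 1$. Hence there is
no $l \ge 1$ for which $2l$ can be replaced by $2l-1$ in (\ref{eq:intro}).

(c) With fair signs and $n=1$ we have $d(l) = p^l/2$ and $P(T>2l) = p^{2l}$.
Letting $p \to 1$ shows that the coefficient $1/2$ in (\ref{eq:intro}) is
optimal. It also shows that the inequality $d(l) \le 1/2$ puts no bound on $T$.
\qed
\end{example}

\subsection{The whole range for reflection arrangements}

Example \ref{ex:sharp} (c) shows that a lower bound close to 1 must either
concern $\bar{d}$ or involve the second eigenvalue
$\lambda = \max_{H \in \aA} \lambda_H$. We prove one bound of each kind.

Let $\aA$ be the arrangement of reflecting hyperplanes of a finite real
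reflection group $\Gamma$. We use the following standard facts
\cite[Chapter 1]{Hu}. The group acts simply transitively on chambers. Fix a
chamber $D_0$ with set of walls $S$. The faces of $D_0$ are indexed by the
subsets $I \subseteq S$, where $F_I$ lies on exactly the walls in $I$, and every
face of $\aA$ is in the orbit of exactly one $F_I$. A hyperplane of $\aA$ which
contains $F_I$ is defined by a nonnegative combination of the forms, positive
on $D_0$, which define the walls in $I$.

For chambers $C$ and $D = gD_0$, let $\Delta(C,D)$ be the set of walls $H \in S$
which do not separate $g^{-1}C$ from $D_0$. Clearly $\Delta(-C,D) = S \sm
\Delta(C,D)$. The next lemma is a form of Bidigare's description of the descent
algebra; see \cite{Br}.

\begin{lemma} \label{lem:descent}
A real matrix $M$ on $\cC_\aA$ equals $K_u$ for some $\Gamma$-invariant $u:
\fF_\aA \to \RR$ if and only if $M(C,D)$ is a function of $\Delta(C,D)$.
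\end{lemma}
\begin{proof}
By the facts just recalled, $FC = gD_0$ holds if and only if $F = gF_I$ for some
$I \subseteq \Delta(C, gD_0)$. For invariant $u$ we thus have $K_u(C,D) = \sum_{I
\subseteq \Delta(C,D)} u(F_I)$. The values $u(F_I)$ may be prescribed freely, and
by M\"obius inversion every function on subsets of $S$ has this form.
\end{proof}

\begin{theorem} \label{thm:refl}
Let $\aA$ be the arrangement of a finite reflection group $\Gamma$ and let $w$
be separating, with $\lambda_{gW} = \lambda_W$ for all $g \in \Gamma$ and $W \in
\lL_\aA$. Then for all $l, l' \ge 0$,
\begin{itemize}
\item[(i)] $\bar{d}(l) \ \ge \ 1 - \sqrt{P(T \le 2l)}$,
\item[(ii)] $d(l) \ \ge \ 1 - \sqrt{P(T \le 2l + l')} - \lambda^{l'}$.
\end{itemize}
In particular, these inequalities hold for every separating measure on the
Boolean arrangement.
\end{theorem}
\begin{proof}
Let $w_l$ be the law of $F_1 \cdots F_l$, let $v(F) = |\Gamma|^{-1} \sum_g
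w_l(gF)$ and let $L = K_v$. Thus
\begin{equation} \label{eq:L}
  L(C,D) \ = \ \frac{1}{|\Gamma|} \sum_{g \in \Gamma} K^l(gC, gD).
\end{equation}
The hypothesis gives $\lambda_W(v) = \lambda_W^l$. Hence, by (\ref{eq:lawT}) and
(\ref{eq:traceJ}),
\begin{equation} \label{eq:LL}
  P(T \le 2l + l') \ = \ \tr (J L K^{l'} L).
\end{equation}

For (i), define $M(C,D) = \min \{L(C,D), L(-C,D)\}$. By Lemma \ref{lem:descent},
applied first to $L$ and then to $M$, we have $M = K_u$ for a real valued $u$.
All row sums of $M$ equal $\delta = \lambda_V(u)$. By (\ref{eq:L}) and the
convexity of total variation distance,
$$ \delta \ = \ 1 - \|L_C - L_{-C}\|_\TV \ \ge \ 1 - \bar{d}(l). $$
Both $JL$ and $L$ dominate the nonnegative matrix $M$ entrywise. So (\ref{eq:LL})
and (\ref{eq:trace}) give
$$ P(T \le 2l) \ \ge \ \tr(M^2) \ = \sum_{W \in \lL_\aA} |\mu(V,W)| \,
   \lambda_W(u)^2 \ \ge \ \delta^2. $$

For (ii), define instead $M(C,D) = \min \{L(C,D), 1/|\Gamma|\}$. Again $M = K_u$
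for a real valued $u$, and we set $\delta = \lambda_V(u)$. The average of the
translates of $\pi$ under $\Gamma$ is the uniform distribution, so (\ref{eq:L})
and convexity give $\delta \ge 1 - d(l)$. Since the entries of $M$ are at most
$1/|\Gamma|$ and its $|\Gamma|$ rows each sum to $\delta$, we have $\tr(M^2) \le
\delta$. Now $0 \le \lambda_W \le \lambda$ for $W \ne V$. Using (\ref{eq:LL}),
(\ref{eq:traceJ}) and (\ref{eq:trace}) in turn, we find that
\begin{eqnarray*}
  P(T \le 2l+l') &\ge& \tr (J M K^{l'} M) \ = \sum_{W \in \lL_\aA} \mu(V,W) \,
  \lambda_W(u)^2 \, \lambda_W^{l'} \\
  &\ge& \delta^2 - \lambda^{l'} \tr(M^2) \ \ge \ \delta \, (\delta - \lambda^{l'}).
\end{eqnarray*}
Hence $\delta \le \lambda^{l'} + \sqrt{P(T \le 2l+l')}$, which proves (ii).

The Boolean arrangement belongs to the group of coordinate sign changes. This
group fixes every $W \in \lL_\aA$, so the hypothesis always holds.
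\end{proof}

Note that the hypothesis concerns only the eigenvalues. The weights need not be
invariant and $\pi$ need not be uniform. As a consequence, concentration of $T$
implies pre-cutoff with ratio two.

\begin{corollary} \label{cor:precutoff}
Consider a sequence of walks as in Theorem \ref{thm:refl}. Suppose that $T_n /
\tau_n \to 1$ in probability, for some $\tau_n \to \infty$. Then for every $0 <
\varepsilon < 1$,
$$ \left( \tfrac{1}{2} - o(1) \right) \tau_n \ \le \ t_\mix(\varepsilon) \ \le \
   (1 + o(1)) \, \tau_n. $$
\end{corollary}
\begin{proof}
The upper bound follows from (\ref{eq:upper}). Fix $0 < \eta < 1/2$ and set $l =
\lfloor (1/2 - \eta) \tau_n \rfloor$ and $l' = \lfloor \eta \tau_n \rfloor$. Then
$P(T_n \le 2l+l') \to 0$. Also $\lambda^{\lceil 2\tau_n \rceil} \le P(T_n > \lceil
2\tau_n \rceil) \to 0$, and hence $\lambda^{l'} \to 0$. Theorem \ref{thm:refl} (ii)
gives $d(l) \to 1$.
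\end{proof}

\subsection{Failure for general arrangements}

In view of Theorems \ref{thm:main} and \ref{thm:refl}, one might expect $P(T \le
2l) \ge (1 - \bar{d}(l))^2$ to hold for all central arrangements. In fact no
positive function of $1 - \bar{d}(l)$ bounds $P(T \le 2l)$ from below.

\begin{theorem} \label{thm:counter}
For every $\eta > 0$ there exist a central arrangement and a separating measure
on its faces such that $P(T \le 2) < \eta$ and $\bar{d}(1) \le 0.97$.
\end{theorem}

The arrangement will be a union of pencils of nearly parallel hyperplanes. Each
face in the support of $w$ lies on all hyperplanes of one pencil, and on one
hyperplane from each of about three quarters of the others. A tournament
ensures that two such faces almost always share a hyperplane. The dimension is
kept small enough that every chamber lies on one side of many entire pencils,
and this lets two copies of the walk meet in one step.

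\begin{proof}
\emph{Step 1: the arrangement.} Let $q$ be a large prime with $q \equiv 3 \pmod
4$. For $s, t \in \ZZ_q$ write $t \to s$ if $s-t$ is a nonzero square. This is the
Paley tournament, in which any two distinct nodes have exactly $(q-3)/4$ common
in-neighbors \cite{RB}. For a two-element set $e = \{t,t'\}$ let
$$ S_e \ = \ \{ s \notin e: \, t \to s \text{ or } t' \to s \}. $$
Each $S_e$ has $h = (3q-5)/4$ elements. Set $r = h+5$ and $N = q^2$. Choose $2q$
linear forms $a_s, b_s$ ($s \in \ZZ_q$) on $\RR^r$, any $r$ of which are linearly
independent. For a small $\varepsilon > 0$, let $\aA$ consist of the kernels
$H_{s,j}$ of the forms
$$ f_{s,j} \ = \ a_s - \varepsilon j \, b_s \qquad (s \in \ZZ_q, \ 1 \le j \le N). $$
We call $\{H_{s,1},\dots,H_{s,N}\}$ the \emph{pencil} $s$. It is \emph{constant}
on a chamber $C$ if $f_{s,1},\dots,f_{s,N}$ all have the same sign on $C$.

There is $c > 0$ such that $\max_{s \in I} |a_s(z)| \ge c \|z\|$ for every $z \in
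\RR^r$ and every set $I$ of $r$ indices. If the pencil $s$ is not constant on the
chamber containing $z$, then $|a_s(z)| \le \varepsilon N |b_s(z)|$, and this is
less than $c\|z\|$ when $\varepsilon$ is small. Hence on every chamber at least
$$ g \ = \ q - (r-1) \ = \ (q-11)/4 $$
pencils are constant.

\smallskip
\emph{Step 2: the weights.} For each $e = \{t,t'\}$ fix a nonzero vector $p_e$
annihilated by the $r-1$ forms $a_s$ ($s \in S_e$), $a_t, b_t, a_{t'}, b_{t'}$.
None of the other forms $a_s, b_s$ vanishes at $p_e$. Let $\beta_{e,s}$ be the
sign of $b_s(p_e)$ for $s \in S_e$. Given $u \in \{1,\dots,N\}^{S_e}$, the $r-1$
forms
\begin{equation} \label{eq:forms}
  f_{s,u_s} \ \ (s \in S_e), \quad a_t, \ b_t, \ a_{t'}, \ b_{t'}
\end{equation}
converge to those defining $p_e$ as $\varepsilon \to 0$. So for small
$\varepsilon$ they are independent and have a common zero $z$ close to $p_e$. At
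this point $f_{s,j}(z) = \varepsilon (u_s - j) b_s(z)$ for $s \in S_e$. Given
$\sigma \in \{-,+\}$, move $z$ slightly so that $a_{t'}$ takes the sign $\sigma$
while the other forms in (\ref{eq:forms}) remain zero. The new point lies in a
face $F(t,t',u,\sigma)$ whose sign at $H_{s,j}$ is
\begin{equation} \label{eq:signs}
  \begin{cases}
  0, & \text{if $s = t$} \\
  \sigma, & \text{if $s = t'$} \\
  \beta_{e,s} \, \sign (u_s - j), & \text{if $s \in S_e$} \\
  \sign \, a_s(p_e), & \text{otherwise.}
  \end{cases}
\end{equation}
There are finitely many pairs $(e,u)$, so one value of $\varepsilon$ works for
all of them. Let $\Omega$ be the set of all quadruples $(t,t',u,\sigma)$, so that
$|\Omega| = 2q(q-1)N^h$. Let $w$ be the law of $F(\omega)$ for $\omega$ uniform in
$\Omega$. The second line of (\ref{eq:signs}) shows that $w$ is separating.

\smallskip
\emph{Step 3: two faces rarely multiply to a chamber.} Let $F =
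F(t,t',u,\sigma)$ and $G = F(s,s',\tilde{u},\tilde{\sigma})$, and suppose that $s
\ne t'$ and $t \ne s'$. If $s=t$, both faces lie on $H_{t,1}$. If $t \to s$, then
$s \in S_{\{t,t'\}}$ and both lie on $H_{s,u_s}$. If $s \to t$, then likewise both
lie on $H_{t,\tilde{u}_t}$. In all cases $FG$ is not a chamber. Therefore $P(T \le
2) \le 2/q$.

\smallskip
\emph{Step 4: any two rows of $K$ overlap.} Fix chambers $C$ and $C'$. There are
at least $g(g-1)$ ordered pairs of distinct indices $(t,t')$ such that the
pencil $t$ is constant on $C$ and the pencil $t'$ is constant on $C'$. Fix such a
pair, let $\gamma$ and $\gamma'$ be the respective signs, and let $e = \{t,t'\}$.

Since $f_{s,j}$ is an affine function of $j$, its sign on a given chamber changes
at most once as $j$ runs from 1 to $N$. So for each $s \in S_e$ there are at
least $N-3$ values $v_s \in \{1,\dots,N-1\}$ such that $f_{s,v_s}$ and $f_{s,v_s+1}$
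have the same sign as each other on $C$, and also on $C'$. Choose a vector $v =
(v_s)_{s \in S_e}$ of such values and set
$$ u_s \ = \ \begin{cases} v_s, & \text{if $f_{s,v_s}$ has sign $\beta_{e,s}$ on
   $C$} \\ v_s + 1, & \text{otherwise.} \end{cases} $$
Define $u'$ in the same way from $C'$, and put $\omega = (t,t',u,\gamma')$ and
$\omega' = (t',t,u',\gamma)$. By (\ref{eq:signs}), both $F(\omega)C$ and
$F(\omega')C'$ have the following signs:
\begin{itemize}
\item $\gamma$ on the pencil $t$ and $\gamma'$ on the pencil $t'$;
\item for $s \in S_e$, the sign $\beta_{e,s}$ at $H_{s,j}$ if $j \le v_s$, and
$-\beta_{e,s}$ if $j > v_s$;
\item the sign of $a_s(p_e)$ on every other pencil $s$.
\end{itemize}
Hence $F(\omega)C = F(\omega')C'$. Given $t$ and $t'$, this chamber determines
$v$. So the maps $(t,t',v) \mapsto \omega$ and $(t,t',v) \mapsto \omega'$ are both
injective, and
$$ \sum_D \min \{K(C,D), K(C',D)\} \ \ge \ \frac{g(g-1)(N-3)^h}{2q(q-1)N^h}. $$
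The right-hand side does not depend on $C$ or $C'$ and tends to $1/32$ as $q \to
\infty$. Since $1/32 > 0.03$, the theorem follows by taking $q$ large.
\end{proof}

\begin{remark} \label{rem:open}
As $\bar{d}$ is submultiplicative, Theorem \ref{thm:main} gives $P(T > 2kl +
\kappa) \le 2\bar{d}(l)^k$ for every $k \ge 1$. So $\bar{d}(l) < 1$ always controls
$T$, with a time factor depending on $\bar{d}(l)$. We have not been able to decide
whether there are a universal constant $k$ and a positive function $\phi$ with
$P(T \le kl) \ge \phi(1 - \bar{d}(l))$ for all central arrangements. Theorem
\ref{thm:counter} shows that $k$ would have to be at least 3. We also do not know
whether the term $\kappa$ in (\ref{eq:main}) is necessary.
\end{remark}

\section{Applications to hypercube walks}
\label{sec:appA}

In this section $\aA$ is the Boolean arrangement in $\RR^n$, so Theorems
\ref{thm:main} and \ref{thm:refl} both apply to every separating $w$. Let $p_i >
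0$ be the probability that a face chosen from $w$ has nonzero $i$th coordinate.
Set $\gamma = \min_i p_i = 1 - \lambda$, and define $l_* \ge 0$ by $\sum_i e^{-p_i
l_*} = 1$. When each step changes few coordinates, these two numbers determine
the mixing time.

\begin{proposition} \label{prop:local}
Suppose that every face of positive weight has at most $k$ nonzero coordinates,
and let $c > 0$.
\begin{itemize}
\item[(i)] If $l \ge l_* + c/\gamma$, then $d(l) \le e^{-c}$.
\item[(ii)] If $2l \le l_* - (2c + 1 + \log k)/\gamma$, then $d(l) \ge 1 - 3e^{-c}$.
\item[(iii)] The ratio of $t_\mix(1/4)$ to $l_* + 1/\gamma$ is bounded above and
below by positive constants depending only on $k$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\Phi(x) = \sum_i e^{-p_i x}$. For $s \ge 0$ we have $\Phi(l_* + s) \le
e^{-\gamma s}$ and $\Phi(l_* - s) \ge e^{\gamma s}$. Part (i) follows from
(\ref{eq:upper}).

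For (ii), let $j \ge 1$ be an integer and pick a Poisson number $\Pi$ of faces,
with mean $j$. The numbers of times the various faces are picked are
independent. Let $A_i$ be the event that some face with nonzero $i$th
coordinate is picked. Finner's inequality \cite{Fi} states that if events $A_i$
are functions of independent variables, and each variable enters at most $k$ of
the events, then $P(\bigcap_i A_i) \le \prod_i P(A_i)^{1/k}$. Thus
$$ P(T \le \Pi) \ \le \ \prod_{i=1}^n (1 - e^{-p_i j})^{1/k} \ \le \
   e^{-\Phi(j)/k}. $$
Since $P(\Pi \ge j) \ge 1/2$ \cite{Ch}, we get $P(T \le j) \le 2e^{-\Phi(j)/k}$. Take
$l' = \lceil c/\gamma \rceil \le (c+1)/\gamma$ and $j = 2l+l'$. Then $j \le l_* - (c +
\log k)/\gamma$, so $\Phi(j) \ge ke^c$. Theorem \ref{thm:refl} (ii) yields
$$ d(l) \ \ge \ 1 - \sqrt{2} \, \exp(-e^c/2) - e^{-c} \ \ge \ 1 - 3e^{-c}. $$

Finally, $E(T) \ge 1/\gamma$, so $t_\mix(1/4) \ge 1/(4\gamma)$ by Theorem
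\ref{thm:main} (iii). Combining this with (i) and (ii) gives (iii).
\end{proof}

\medskip
\noindent
\textbf{A. Edge Flipping}. In Example \ref{ex:flip} we have $k=2$ and $p_i =
d_i/m$, so the assertions made there follow from Proposition \ref{prop:local}.
They hold uniformly in the probabilities of the two colors. For regular graphs,
$l_* = \frac{1}{2} n \log n$ and $\gamma = 2/n$, and we recover the bounds
$\frac{1}{4} n \log n - O(n)$ and $\frac{1}{2} n \log n + O(n)$ of
\cite[Theorem 3.3]{DIO}.

\medskip
\noindent
\textbf{B. Neighborhood Attacks}. Choose a node of a graph at random and give it
and all its neighbors a common random sign. Upper bounds for this chain and its
variants appear in \cite[Section 4]{AD}, where lower bounds are singled out as
the harder problem. Here $T$ is the time needed for the chosen neighborhoods to
cover the graph, and
$$ 1 - \sqrt{P(T \le 2l)} \ \le \ \bar{d}(l) \ \le \ P(T > l), \qquad
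   \tfrac{1}{4} E(T) \ \le \ t_\mix(1/4) \ \le \ 4E(T). $$
These bounds hold for any distribution of the node, the neighborhood and the
signs, provided each node can be covered. If only a set $U$ of nodes is
observed, they hold with $T$ replaced by the time needed to cover $U$.

\section{Applications to permutation walks}
\label{sec:appB}

Now let $\aA$ be the braid arrangement in $\RR^n$, whose faces are the ordered
partitions of $\{1,\dots,n\}$. Theorem \ref{thm:refl} applies to $\aA$ whenever
the law of the underlying unordered partition is invariant under relabeling.
The order of the blocks may depend on the labels in any way.

Let $\gG$ be a simple graph on $\{1,\dots,n\}$ with $m \ge 1$ edges. The
hyperplanes $x_i = x_j$, for the edges $\{i,j\}$ of $\gG$, form a central
subarrangement $\bB$. Its chambers correspond to the set $\AO(\gG)$ of acyclic
orientations of $\gG$; see \cite[Section 5]{AD}.

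\medskip
\noindent
\textbf{A. Tsetlin Library}. The induced chain picks node $i$ with probability
$w_i$ and directs all edges at $i$ towards $i$. We assume that every edge has an
endpoint of positive weight. Then $T_\bB$ is the first time that the nodes picked
meet every edge, and Theorem \ref{thm:main} determines the order of the mixing
time for all weights. For uniform weights the answer is explicit. We write $h_j
= 1 + 1/2 + \cdots + 1/j$.

\begin{proposition} \label{prop:tsetlin}
Let $\nu$ be the largest size of a matching in $\gG$. If $w_1 = \cdots = w_n =
1/n$, then the induced chain on $\AO(\gG)$ satisfies
$$ \frac{n h_\nu}{8} \ \le \ t_\mix(1/4) \ \le \ 4n h_{2\nu}. $$
\end{proposition}
\begin{proof}
Fix a largest matching. By time $T_\bB$ each of its $\nu$ disjoint edges has been
met, so $E(T_\bB) \ge nh_\nu/2$. Its $2\nu$ endpoints meet every edge of $\gG$, so
$E(T_\bB) \le nh_{2\nu}$. Now apply Theorem \ref{thm:main} (iii).
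\end{proof}

Thus the mixing time has order $n \log (1+\nu)$ for every graph. This gives order
$n$ for the star and order $n \log n$ for the path, two cases treated separately
in \cite{AD}.

\medskip
\noindent
\textbf{B. Inverse $a$-shuffling}. At each step the cards receive independent
uniform labels from $\{1,\dots,a\}$, where $a \ge 2$, and are sorted by label,
with ties keeping their previous order. Let $\chi_\gG$ be the chromatic
polynomial of $\gG$.

\begin{proposition} \label{prop:a}
The induced chain on $\AO(\gG)$ satisfies
$$ \frac{1}{2} \left( 1 - \frac{a^{2l}}{m} \right) \ \le \
   \frac{1}{2} \left( 1 - \frac{\chi_\gG(a^{2l})}{a^{2ln}} \right) \ \le \
   d_\bB(l) \ \le \ \frac{m}{a^l}. $$
\end{proposition}
\begin{proof}
The upper bound is (\ref{eq:upper}). The labels from $j$ steps form a uniform
coloring of the nodes with $q = a^j$ colors, and $T_\bB \le j$ exactly when this
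coloring is proper. Hence $P(T_\bB \le j) = \chi_\gG(q)/q^n$. The events that the
various edges are monochromatic are pairwise independent, each of probability
$1/q$. So the number of such edges has mean $m/q$ and variance at most $m/q$, and
Chebyshev's inequality gives $P(T_\bB \le j) \le q/m$. Take $j = 2l$ and apply
Theorem \ref{thm:main} (i).
\end{proof}

This proves the assertion of Example \ref{ex:acyclic}. As recorded in
\cite[Section 5]{AD}, the path mixes in about $\frac{1}{2} \log_a m$ steps and the
star in about $\log_a m$ steps. So neither constant can be improved.

\section{Semigroup walks}
\label{sec:semi}

Brown \cite{Br} extended the upper bound (\ref{eq:upper}) to walks on
left-regular bands, that is, semigroups satisfying $x^2 = x$ and $xyx = xy$. We
end by examining how far the lower bound extends.

Let $\sS$ be a set of sign vectors of a fixed length which contains $FG$ and
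$F(-G)$ whenever it contains $F$ and $G$. Its chambers are its elements with no
zero entry. Let $w$ be a probability measure on $\sS$ such that no coordinate
vanishes on the whole support of $w$. The bounds (\ref{eq:submult}) and
(\ref{eq:upper}), the identities for $\tr(RK^l)$ and $\tr(JK^l)$ in Lemma
\ref{lem:opp} and the proof of Theorem \ref{thm:main} use nothing more than these
properties. Hence Theorem \ref{thm:main} holds for $\sS$ with $\kappa = 1$, and
with $\kappa = 0$ if $\sS = -\sS$. This covers oriented matroids and the complexes
of oriented matroids of \cite{BCK}. Closure under $FG$ alone is not enough.

\begin{example} \label{ex:band}
Let $C_0 \in \{-,+\}^n$ have all entries $+$ and let $C_i$ differ from $C_0$ in
the $i$th entry only. Then $\sS = \{0,+\}^n \cup \{C_1,\dots,C_n\}$ is a
left-regular band with chambers $C_0, C_1,\dots,C_n$. Give weight $1/n$ to each
element of $\{0,+\}^n$ with exactly one nonzero entry. The walk started at $C_i$
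stays there until coordinate $i$ is picked and then moves to $C_0$ for good. So
$d(l) = (1-1/n)^l$ and the mixing time has order $n$. On the other hand, $T$ is
the coupon collector's time and $E(T) = nh_n$. Thus for left-regular bands the
coupling bound can be too large by an unbounded factor. \qed
\end{example}

\begin{thebibliography}{99}

\bibitem{AlD} D.~Aldous and P.~Diaconis,
\emph{Strong uniform times and finite random walks},
Adv. in Appl. Math. {\bf 8} (1987), 69--97.

\bibitem{ALW} D.~Aldous, L.~Lov\'asz and P.~Winkler,
\emph{Mixing times for uniformly ergodic Markov chains},
Stochastic Process. Appl. {\bf 71} (1997), 165--185.

\bibitem{AD} C.A.~Athanasiadis and P.~Diaconis,
\emph{Functions of random walks on hyperplane arrangements},
Adv. in Appl. Math. {\bf 45} (2010), 410--437; arXiv:0912.1686.

\bibitem{BCK} H.-J.~Bandelt, V.~Chepoi and K.~Knauer,
\emph{COMs: complexes of oriented matroids},
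J. Combin. Theory Ser. A {\bf 156} (2018), 195--237.

\bibitem{BHR} P.~Bidigare, P.~Hanlon and D.~Rockmore,
\emph{A combinatorial description of the spectrum for the Tsetlin library and
its generalization to hyperplane arrangements},
Duke Math. J. {\bf 99} (1999), 135--174.

\bibitem{Br} K.S.~Brown,
\emph{Semigroups, rings, and Markov chains},
J. Theoret. Probab. {\bf 13} (2000), 871--938.

\bibitem{BD} K.S.~Brown and P.~Diaconis,
\emph{Random walks and hyperplane arrangements},
Ann. Probab. {\bf 26} (1998), 1813--1854.

\bibitem{Ch} K.P.~Choi,
\emph{On the medians of gamma distributions and an equation of Ramanujan},
Proc. Amer. Math. Soc. {\bf 121} (1994), 245--251.

\bibitem{CG} F.~Chung and R.~Graham,
\emph{Edge flipping in graphs},
Adv. in Appl. Math. {\bf 48} (2012), 37--63.

\bibitem{DIO} Y.E.~Demirci, \"U.~I\c{s}lak and A.~\"Ozdemir,
\emph{Mixing time bounds for edge flipping on regular graphs},
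J. Appl. Probab. {\bf 60} (2023); arXiv:2208.14618.

\bibitem{Fi} H.~Finner,
\emph{A generalization of H\"older's inequality and some probability
inequalities},
Ann. Probab. {\bf 20} (1992), 1893--1901.

\bibitem{Hu} J.E.~Humphreys,
\emph{Reflection Groups and Coxeter Groups},
Cambridge University Press, 1990.

\bibitem{LP} D.A.~Levin and Y.~Peres,
\emph{Markov Chains and Mixing Times}, second edition,
American Mathematical Society, 2017.

\bibitem{Ne} E.~Nestoridi,
\emph{Optimal strong stationary times for random walks on the chambers of a
hyperplane arrangement},
Probab. Theory Related Fields {\bf 174} (2019), 929--943; arXiv:1706.00310.

\bibitem{RB} K.B.~Reid and E.~Brown,
\emph{Doubly regular tournaments are equivalent to skew Hadamard matrices},
J. Combin. Theory Ser. A {\bf 12} (1972), 332--338.

\end{thebibliography}

\end{document}
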